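\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{argmin}
\numberwithin{equation}{section}

\def\N{\mathcal{N}}
\def\Z{\mathcal{Z}}
\def\M{\mathcal{M}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\1{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Mean field games with vanishing rates]{The convergence problem for finite state mean field games with vanishing transition rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limits of closed-loop approximate Nash equilibria of symmetric $N$-player games in continuous time with finitely many states. No monotonicity, convexity or lower bound on the transition rates is assumed. The limits are described by a new notion, that of an enforceable solution, in which a player who makes a jump excluded by her recommended action is charged the value of a zero-sum game against the population. Every limit point is an enforceable solution. Conversely, under a condition on the dependence of the rates on the measure, every enforceable solution is the limit of $\epsilon_N$-Nash equilibria with public signals, with $\epsilon_N\le C/\sqrt N$. For rates depending only on states and actions, we deduce that the mean field game describes the limits for all costs if and only if no action can switch off a transition that another action allows. Exact equilibria reach the new solutions too. We give a two-state game with smooth costs, quadratic in the control, whose unique subgame perfect equilibrium converges to a deterministic flow different from that of the unique weak solution of the mean field game.
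\end{abstract}

\maketitle

\section{Introduction}

Mean field games were proposed by \citet{LL} and \citet{HMC} to describe symmetric games with many weakly interacting players. We work in the finite state, continuous time framework of \citet{CF}, where the transition rates are continuous functions of the action and may vanish. Those authors prove that solutions of the mean field game yield approximate Nash equilibria of the $N$-player games. Our subject is the opposite direction, the convergence problem: what are the limits of $N$-player equilibria when the players observe each other?

For open-loop strategies the question was answered by \citet{La16} and \citet{Fi}. For closed-loop strategies there are two general methods. The first, due to \citet{CDLL}, uses a regular solution of the master equation, and therefore requires uniqueness. It was carried out for finite state spaces by \citet{CP} and \citet{BC}, after a small time result of \citet{GMS}. A two-state model without uniqueness is solved in \citet{CDFP}. The second method is compactness. \citet{La20} proved for diffusions that every limit point is a \emph{weak} solution of the mean field game, that is, a solution with a possibly random flow of measures. \citet{LLF} and \citet{Dj} included common noise and proved converse statements. A recent account of these results is given in the introduction of \citet{DJS}.

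The closed-loop compactness results rest on nondegenerate noise, which makes the deviation of one player impossible to detect with certainty. Finite state models often lack this property. If a player chooses her own jump rates at a quadratic cost, for instance, then her optimal rate towards a worse state is zero, and a jump to that state exposes her. Retaliation is known to be an obstacle to convergence: \citet{DGG} give games with finitely many actions in which some of the equilibria do not converge to a mean field equilibrium, and \citet{CR} prove a folk theorem for an ergodic differential game. To our knowledge, no description of the limits was available for general rates.

We give such a description. In its simplest form, the limit model consists of a feedback $\gamma$, the flow of measures $m$ that it generates, and its cost-to-go $u$. With $\lambda$ denoting the rates and $c$ the running cost, the equilibrium condition is
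\begin{equation}\label{intro}
\gamma(t,x)\in\argmin_{b}\Big\{c(t,x,b,m_t)+\sum_y\lambda(t,x,y,b,m_t)\big[\widehat u(t,x,y)-u(t,x)\big]\Big\},
\end{equation}
where
\[
\widehat u(t,x,y):=\begin{cases}u(t,y)&\text{if }\lambda(t,x,y,\gamma(t,x),m_t)>0,\\ w(t,y,m_t)&\text{otherwise.}\end{cases}
\]
Here $w$ is the largest cost that the population can impose on a single player. Replacing $\widehat u$ by $u$ gives back the mean field game. In general the flow is random, the controls are relaxed, and the action recommended to a player depends on her past. We call the resulting objects \emph{enforceable solutions}.

We prove that all limit points of closed-loop approximate Nash equilibria are enforceable solutions (Theorem~\ref{limit}), and that all enforceable solutions are such limits (Theorem~\ref{converse}). As in \citet{LLF}, the converse lets the players observe public signals. It also needs a condition on how the rates depend on the measure. Thus the only effect of closed-loop information that survives in the limit is the punishment of jumps of rate zero. Theorem~\ref{dichotomy} says when this effect is absent.

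One might suspect that the new solutions come only from approximate equilibria or from threats that are not credible. Theorem~\ref{example} shows otherwise. In a smooth two-state game with quadratic control cost, the Nash system is well posed and gives the only subgame perfect equilibrium. Under this equilibrium the population moves up to a threshold and stops there, since one more jump would set off a cascade. The mean field game has a unique solution, even in the weak sense, and this solution crosses the threshold.

Several ideas are borrowed. That noisy observation makes small players negligible goes back to \citet{Gr} and \citet{FLP}. Punishment at the minmax level is the classical device of folk theorems, and enforcing actions by continuation values is due to \citet{APS}; see \citet{Sa} for continuous time. We define the games by a change of measure, as in \citet{CW}. The compactness argument follows \citet{Sz} and \citet{La16}, but we pass to the limit in a linear first order condition and never follow the system after a deviation. The entropy estimate in Section~4 is in the manner of \citet{JW} and \citet{La18}. The example uses a stationary shock that the players do not cross, as in \citet{CDFP}; compare \citet{HL} for shocks of nonconservative schemes, and \citet{Ga} for the influence of single players when moves are irreversible.

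\subsection*{Structure of the paper}
Section~2 introduces the $N$-player game, the function $w$, and weak and enforceable solutions. The limit theorem is proved in Section~3 and its converse in Section~4. Section~5 compares the limit with the mean field game and contains the example. Section~6 lists the results and their limitations. Two auxiliary proofs are in the appendices.

\section{Description of the model}

\subsection{Notations and assumptions}

Let $\Sigma=\{1,\dots,d\}$, and let $S=\mathcal P(\Sigma)\subset\mathbb R^d$ carry the Euclidean norm, with vertices $e_x$. Fix a compact metric space $A$ of actions, a point $a_*\in A$, a horizon $T$ and an initial law $m_0\in S$. The data are the rates $\lambda(t,x,y,a,p)\in[0,M]$, with $\lambda(t,x,x,a,p)=0$, the running cost $c(t,x,a,p)$ and the terminal cost $\psi(x,p)$. We use the following assumptions.
\begin{itemize}
\item[\textbf{(A)}] The functions $\lambda,c,\psi$ are continuous, and Lipschitz in $p$ uniformly in the other variables.
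\item[\textbf{(V)}] There is a constant $K_0$ such that, for all values of the arguments,
\[
|\lambda(t,x,y,a,p)-\lambda(t,x,y,a,q)|\le K_0|p-q|\,\lambda(t,x,y,a,q).
\]
\item[\textbf{(P)}] For all $t,x,y,p$, the function $a\mapsto\lambda(t,x,y,a,p)$ is either identically zero or strictly positive.
\end{itemize}
Assumption (A) is in force throughout. It is implied by (A') and (B') of \citet{CF}. Assumption (V) holds if the rates do not depend on $p$. More generally, it holds if they are such rates multiplied by a positive Lipschitz function of $p$. Assumption (P) appears only in Section~5.

The letter $C$ stands for constants depending only on the data; any further dependence is shown by a subscript. Filtrations are augmented so as to satisfy the usual conditions. Minimizers and maximizers over $A$ are chosen measurably. Changes of intensity for point processes are justified by Lemma~\ref{girsanov} in Appendix~A.

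\subsection{$N$-player game}

\begin{definition}
A \emph{setup} for $N\ge2$ players is a filtered probability space $(\Omega,\F,P^0)$ carrying i.i.d.\ $\mathcal F_0$-measurable variables $\xi^1,\dots,\xi^N$ with law $m_0$, and independent $\F$-Poisson processes $\N^{i,y}$ of rate one, $i\le N$, $y\in\Sigma$, called \emph{clocks}. The state $X^i$ starts at $\xi^i$ and is set to $y$ whenever $\N^{i,y}$ rings. A \emph{strategy} is an $A$-valued $\F$-predictable process.
\end{definition}

Let $\mu^N_t$ be the empirical measure of all the states, and $\mu^{N,i}_t$ that of the players other than $i$. Given a strategy vector $\alpha=(\alpha^1,\dots,\alpha^N)$, put $\lambda^{i,y}_t:=\lambda(t,X^i_{t-},y,\alpha^i_t,\mu^N_{t-})$ and
\[
\zeta^{s,\alpha}_t:=\prod_{i,y}\Big[\exp\Big(\int_s^t(1-\lambda^{i,y}_r)\,dr\Big)\prod_{r\in(s,t]:\,\Delta\N^{i,y}_r=1}\lambda^{i,y}_r\Big].
\]
These densities have moments of all orders, with bounds independent of $\alpha$. Under $P^{s,\alpha}:=\zeta^{s,\alpha}_TP^0$, the clock $\N^{i,y}$ has intensity $\lambda^{i,y}$ after time $s$. We write $P^\alpha:=P^{0,\alpha}$ and
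\[
R^{i,\alpha}_s:=\int_s^Tc(t,X^i_t,\alpha^i_t,\mu^N_t)\,dt+\psi(X^i_T,\mu^N_T),\qquad J_i(\alpha):=E^\alpha[R_0^{i,\alpha}].
\]
The vector obtained from $\alpha$ by replacing $\alpha^i$ with $\beta$ is denoted by $[\alpha^{-i};\beta]$.

\begin{definition}\label{defnash}
The vector $\alpha$ is an \emph{$\epsilon$-Nash equilibrium} if $J_i(\alpha)\le J_i([\alpha^{-i};\beta])+\epsilon$ for all $i$ and $\beta$. It is \emph{subgame perfect} if for all $s$, $i$ and $\alpha'=[\alpha^{-i};\beta]$,
\[
E^{s,\alpha}[R^{i,\alpha}_s\mid\mathcal F_s]\le E^{s,\alpha'}[R^{i,\alpha'}_s\mid\mathcal F_s]\qquad P^0\text{-a.s.}
\]
\end{definition}

If $\F$ is generated by the $\xi^i$ and the clocks, the strategies are the closed-loop ones, since a clock rings under $P^\alpha$ only when a state changes. A larger filtration models signals seen by all players. Against feedback strategies there is always a feedback best response. Hence feedback $\epsilon$-Nash equilibria, in the usual sense or in that of \citet{CF}, are covered by Definition~\ref{defnash}.

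\subsection{The punishment value}

Let $S_N\subset S$ be the set of empirical measures of $N-1$ points. For $p\in S_N$ put $p^x:=((N-1)p+e_x)/N$. Let $w^N$ solve the finite Lipschitz system of ordinary differential equations
\begin{equation}\label{wN}
\begin{split}
-\partial_tw^N(t,x,p)={}&\min_b\Big\{c(t,x,b,p^x)+\sum_y\lambda(t,x,y,b,p^x)\big[w^N(t,y,p)-w^N(t,x,p)\big]\Big\}\\
&+(N-1)\sum_{x'}p_{x'}\max_a\sum_y\lambda(t,x',y,a,p^x)\\
&\qquad\qquad\times\Big[w^N\Big(t,x,p+\frac{e_y-e_{x'}}{N-1}\Big)-w^N(t,x,p)\Big],
\end{split}
\end{equation}
with $w^N(T,x,p)=\psi(x,p^x)$. By Dynkin's formula, the process
\begin{equation}\label{wmart}
w^N(t,X^i_t,\mu^{N,i}_t)+\int_0^tc(s,X^i_s,\alpha^i_s,\mu^N_s)\,ds
\end{equation}
has nonpositive drift while player $i$ uses the minimizer in \eqref{wN}. It has nonnegative drift while all other players use the maximizers, in which case we say that they \emph{punish} $i$. Thus $w^N$ is the minmax cost of one player, and $|w^N|\le C$. The next lemma is proved in Appendix~B.

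\begin{lemma}\label{wlemma}
There is a continuous function $w:[0,T]\times\Sigma\times S\to\mathbb R$ such that, for all $N,t,x$, $p\in S_N$ and $q\in S$,
\[
|w^N(t,x,p)-w(t,x,q)|\le C\big(|p-q|+N^{-1/2}\big).
\]
\end{lemma}

\subsection{Mean field game}

Let $\mathcal D$ be the compact space of relaxed controls, that is, of measures $\rho=\rho_t(da)dt$ on $[0,T]\times A$ with $\rho_t\in\mathcal P(A)$, under weak convergence. A \emph{path} is a tuple
\[
z=\big(x_0,\rho,(t_k,a_k,y_k)_{k\le n}\big),\qquad n\ge0,\quad 0\le t_1\le\dots\le t_n\le T,
\]
with $x_0,y_k\in\Sigma$, $\rho\in\mathcal D$ and $a_k\in A$. It records an initial state, a control, and for each jump its time, the action then in use and its destination. We write $|z|:=n$. The space $\Z$ of paths is the disjoint union over $n$ of compact metric spaces.

Put $y_0:=x_0$ and $\eta:=\sum_k\delta_{(t_k,a_k,y_k)}$. Let $X_t:=y_k$, where $k$ is the number of jump times in $[0,t]$. The stopped path $z^t$ is obtained by deleting the jumps after $t$ and replacing $\rho_s$ by $\delta_{a_*}$ for $s>t$. The maps $z^t$ generate the canonical filtration, and we fix a predictable version of $\rho_t$. For $Q\in\mathcal P(\Z)$, let $Q^t$ be the law of $z^t$ and $m^Q_t$ the law of $X_t$.

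\begin{definition}
A law $Q$ is \emph{consistent} if, under $Q$, the initial state has law $m_0$, the jump times are positive and distinct, and $\eta$ has compensator
\[
\lambda(t,X_{t-},y,a,m^Q_t)\,\rho_t(da)\,dt,\qquad y\in\Sigma .
\]
A law $\Pi\in\mathcal P(\mathcal P(\Z))$ is \emph{admissible} if it is carried by consistent laws.
\end{definition}

For admissible $\Pi$ we work under $P(dQ,dz):=\Pi(dQ)Q(dz)$. Let $\F^Q$ be the filtration generated by $Q^t$, and $\F$ the one generated by $(Q^t,z^t)$. Set $\mu_t:=m^Q_t$ and
\[
R_t:=\int_t^T\!\!\int_Ac(s,X_s,a,\mu_s)\,\rho_s(da)\,ds+\psi(X_T,\mu_T).
\]
For a feedback $\beta:[0,T]\times\Sigma\to A$ and a flow $m$, let $J(\beta,m)$ be the expected cost, in the environment $m$, of the chain with initial law $m_0$ and rates $\lambda(t,x,y,\beta(t,x),m_t)$.

\begin{definition}\label{defweak}
An admissible $\Pi$ is a \emph{weak solution of the mean field game} if $E[R_0]\le E[J(\beta,\mu)]$ for every $\F^Q$-predictable feedback $\beta(t,x)$.
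\end{definition}

This is the finite state counterpart of the notions in \citet{La16,La20}. Dirac masses $\Pi=\delta_Q$ correspond to the relaxed solutions of \citet{CF}.

\subsection{Enforceable solutions}

Let $\Pi$ be admissible, and let $Y_t:=E[R_t\mid\mathcal F_t]$ be the c\`adl\`ag expected remaining cost. The expected remaining cost just after a jump to $y$ under action $a$ is the bounded predictable function $U(t,a,y)$ such that
\begin{equation}\label{defU}
E\int g(t,a,y)R_t\,\eta(dt,da,dy)=E\int g(t,a,y)U(t,a,y)\,\eta(dt,da,dy)
\end{equation}
for all bounded predictable $g$. It exists as a conditional expectation under the finite measure $P(d\omega)\eta(\omega;dt,da,dy)$. We abbreviate
\begin{equation}\label{abbr}
\lambda_y(b):=\lambda(t,X_{t-},y,b,\mu_{t-}),\quad c(b):=c(t,X_{t-},b,\mu_{t-}),\quad w_y:=w(t,y,\mu_{t-}),
\end{equation}
and put
\[
\widehat U(t,a,y):=U(t,a,y)\1_{\{\lambda_y(a)>0\}}+w_y\1_{\{\lambda_y(a)=0\}}.
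\]
This function is determined $P\otimes\rho_t(da)dt$-almost everywhere.

\begin{definition}\label{defenf}
An admissible $\Pi$ is an \emph{enforceable solution} if, for $P\otimes\rho_t(da)dt$-almost every $(\omega,t,a)$ and all $b\in A$,
\begin{equation}\label{IC}
c(b)-c(a)+\sum_y\big(\lambda_y(b)-\lambda_y(a)\big)\big(\widehat U(t,a,y)-Y_{t-}\big)\ge0 .
\end{equation}
\end{definition}

If $Q$ is deterministic and generated by a feedback $\gamma$, then $Y_t=u(t,X_t)$ and $U(t,a,y)=u(t,y)$, so \eqref{IC} reduces to \eqref{intro}.

A strategy vector $\alpha$ gives each player a path $Z^i$, made of $\xi^i$, the control $\delta_{\alpha^i_t}(da)dt$, and her jumps marked by the value of $\alpha^i$. We set
\[
Q^N:=\frac1N\sum_{i=1}^N\delta_{Z^i},\qquad \Pi^N:=P^\alpha\circ(Q^N)^{-1}.
\]
Note that $m^{Q^N}=\mu^N$ and $R_t(Q^N,Z^i)=R^{i,\alpha}_t$.

\section{Limits of approximate Nash equilibria}

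\begin{theorem}\label{limit}
Assume (A). For each $N$, let $\alpha^N$ be an $\epsilon_N$-Nash equilibrium in some setup, where $\epsilon_N\to0$. Then $(\Pi^N)$ is relatively compact, and every limit point is an enforceable solution. Along a convergent subsequence, $\mu^N$ converges in law to $\mu$, and $\frac1N\sum_iJ_i(\alpha^N)\to E[R_0]$.
\end{theorem}

\subsection{Compactness}

\begin{lemma}\label{cont}
If $Q_n\to Q$ and $Q$ is consistent, then $Q_n^t\to Q^t$ for every $t$, and $m^{Q_n}$ converges uniformly to the continuous flow $m^Q$.
\end{lemma}

\begin{proof}
The set $B_{s,t}$ of paths with a jump in $[s,t]$ is closed, and $Q(B_{s,t})\le dM(t-s)$. The maps $z\mapsto z^t$ and $z\mapsto X_t$ are continuous outside the null set $B_{t,t}$, which gives convergence for each $t$. The oscillation of $m^{Q_n}$ on $[s,t]$ is at most $\sqrt2\,Q_n(B_{s,t})$, and $\limsup_nQ_n(B_{s,t})\le dM(t-s)$. Hence the convergence is uniform.
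\end{proof}

\begin{lemma}\label{compact}
For arbitrary setups and strategy vectors, $(\Pi^N)$ is relatively compact and its limit points are admissible.
\end{lemma}

\begin{proof}
Each player jumps with intensity at most $dM$. So the mean measure $\int Q\,\Pi^N(dQ)$ satisfies $E|z|^2\le C$. It gives mass at most $C\delta$ to the paths with a jump in a given relatively open interval of length $\delta$, and to those with two jumps less than $\delta$ apart. The first bound makes the mean measures tight, and hence $(\Pi^N)$ is tight \citep[Proposition~I.2.2]{Sz}. The two sets of paths are open, so all three bounds pass to a limit point $\Pi$. Thus, under $\Pi(dQ)Q(dz)$, the jump times are positive and distinct and avoid any given time almost surely. The initial law is $m_0$ by the law of large numbers.

Fix $s<s'$ and bounded continuous functions $\Xi$ on $\Z$ and $\phi$ on $A\times\Sigma$. Put
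\[
\Phi(Q):=\int\Xi(z^s)\Big[\int_{(s,s']}\phi\,d\eta-\int_s^{s'}\!\!\int_A\sum_y\phi(a,y)\lambda(t,X_t,y,a,m^Q_t)\rho_t(da)dt\Big]Q(dz).
\]
Then $\Phi(Q^N)$ is an average of $N$ increments of orthogonal martingales, so $E[\Phi(Q^N)^2]\le C_{\Xi,\phi}/N$. Let $\Phi_n$ be defined like $\Phi$ with the extra factor $\1_{\{|z|\le n\}}$. By the second moment bound, $|\Phi-\Phi_n|$ has mean $O(1/n)$ under $\Pi$ and, uniformly in $N$, under $\Pi^N$.

The bounded function $\Phi_n$ is continuous at every $Q$ with $Q(B_{s,s}\cup B_{s',s'})=0$. Indeed, $Q_k\to Q$ implies $m^{Q_k}_t\to m^Q_t$ for all but countably many $t$, and convergence in $\mathcal D$ implies convergence of the integrals of bounded functions that are measurable in $t$ and continuous in $a$. It follows that $\Phi=0$ $\Pi$-almost surely. A countable family of $(s,s',\Xi,\phi)$ suffices to identify the compensator.
\end{proof}

\subsection{Best responses}

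Fix a setup, a strategy vector $\alpha$ and a player $i$. In this subsection the abbreviations \eqref{abbr} refer to $X^i$ and $\mu^N$.

\begin{lemma}\label{best}
There are a c\`adl\`ag adapted process $V$ and predictable processes $V^y$, all bounded by $C$, with the following properties. Put
\[
\mathcal H_t(b):=c(b)+\sum_y\lambda_y(b)(V^y_t-V_{t-}),\qquad r_t:=\mathcal H_t(\alpha^i_t)-\min_b\mathcal H_t(b).
\]
\begin{enumerate}
\item[(i)] $V$ is the $P^\alpha$-optional projection of $R^{i,\alpha}_t-\int_t^Tr_s\,ds$. If $\alpha$ is an $\epsilon$-Nash equilibrium, then $E^\alpha\int_0^Tr_t\,dt\le\epsilon$.
\item[(ii)] $E^\alpha\int gV\,d\N^{i,y}=E^\alpha\int gV^y\lambda^{i,y}\,dt$ for all bounded predictable $g$.
\item[(iii)] $V^y_t\le w_y+CN^{-1/2}$, $dt\otimes P^0$-almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $P^0$, consider the backward equation
\begin{equation}\label{bsde}
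V_t=\psi(X^i_T,\mu^N_T)+\int_t^Tf(s,\Gamma_s)ds-\sum_{j,y}\int_t^T\Gamma^{j,y}_s(d\N^{j,y}_s-ds)-(\M_T-\M_t),
\end{equation}
where $\M$ is a square integrable martingale orthogonal to the compensated clocks, and
\[
f(s,\Gamma):=\min_b\Big\{c(b)+\sum_y(\lambda_y(b)-1)\Gamma^{i,y}\Big\}+\sum_{j\ne i}\sum_y(\lambda^{j,y}_s-1)\Gamma^{j,y}.
\]
Given $\Gamma$, let $\Gamma'$ be the integrand in the Kunita--Watanabe decomposition of the martingale $E^0[\psi+\int_{T-h}^Tf(s,\Gamma_s)ds\mid\mathcal F_t]$. Since $f$ is Lipschitz, $\Gamma\mapsto\Gamma'$ is a contraction in $L^2(dt\otimes P^0)$ on $[T-h,T]$ for small $h$. Iterating backwards gives a unique square integrable solution of \eqref{bsde}. Orthogonality yields
\begin{equation}\label{jumpV}
E^0\int gV\,d\N^{j,y}=E^0\int g_t\,(V_{t-}+\Gamma^{j,y}_t)\,dt
\end{equation}
for bounded predictable $g$. Set $V^y_t:=V_{t-}+\Gamma^{i,y}_t$.

Let $\alpha'=[\alpha^{-i};\beta]$. By Girsanov's theorem, the process
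\[
V_t+\int_s^t\Big(c(\beta_r)-\mathcal H_r(\beta_r)+\min_b\mathcal H_r(b)\Big)dr,\qquad t\in[s,T],
\]
is a $P^{s,\alpha'}$-martingale. It is a true martingale because the density is square integrable. Therefore
\begin{equation}\label{Vmin}
V_s=\min_\beta E^{s,\alpha'}[R^{i,\alpha'}_s\mid\mathcal F_s]\qquad P^0\text{-a.s.},
\end{equation}
and (i) follows. Moreover $|V|\le C$, so all the $\Gamma^{j,y}$ are bounded by \eqref{jumpV}.

Taking for $\beta$ the minimizer in \eqref{wN}, we get $V_s\le w^N(s,X^i_s,\mu^{N,i}_s)$ from \eqref{wmart}. By right continuity this holds for all $s$ simultaneously. Then \eqref{jumpV} gives $V^y_t\le w^N(t,y,\mu^{N,i}_{t-})$ almost everywhere, and Lemma~\ref{wlemma} gives (iii). Finally, (ii) is \eqref{jumpV} applied to $g_t\zeta^{0,\alpha}_{t-}\lambda^{i,y}_t$, after truncation.
\end{proof}

\subsection{Proof of the limit theorem}

\begin{proof}[Proof of Theorem~\ref{limit}]
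By Lemma~\ref{compact} we may assume that $\Pi^N\to\Pi$ with $\Pi$ admissible. Then $\Pi^N(dQ)Q(dz)$ converges weakly to $P$. The last assertion of the theorem follows from Lemma~\ref{cont}. It remains to prove \eqref{IC}.

Fix $b\in A$, $\kappa>0$, $s<s'$, and continuous functions $\Xi:\mathcal P(\Z)\times\Z\to[0,1]$ and $\phi:A\to[0,1]$. Put
\[
h_y(a):=\frac{\lambda_y(b)}{\lambda_y(a)+\kappa},\qquad g(a):=c(b)-c(a)+\kappa\sum_yh_y(a)w_y,
\]
and, with $\mu=m^Q$, define
\begin{multline*}
F(Q,z):=\Xi(Q^s,z^s)\Big\{\int_{(s,s']}\phi(a)\big(h_y(a)-1\big)R_t\,\eta(dt,da,dy)\\
+\int_s^{s'}\!\!\int_A\phi(a)\Big[g(a)-\sum_y\big(\lambda_y(b)-\lambda_y(a)\big)R_t\Big]\rho_t(da)dt\Big\}.
\end{multline*}

Consider player $i$ in the $N$-player game and write $a=\alpha^{N,i}_t$. We have $\mathcal H_t(b)-\mathcal H_t(a)\ge-r_t$. Split $\lambda_y(b)=h_y(a)\lambda_y(a)+\kappa h_y(a)$, and apply Lemma~\ref{best}(iii) to the second part. This gives
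\[
\sum_y(h_y(a)-1)\lambda_y(a)V^y_t+g(a)-\sum_y\big(\lambda_y(b)-\lambda_y(a)\big)V_{t-}\ge-r_t-CN^{-1/2}.
\]
Multiply by the predictable weight $\Xi((Q^N)^s,(Z^i)^s)\phi(a)\1_{(s,s']}(t)$, integrate, and take expectations. By Lemma~\ref{best}(ii), the first sum becomes an integral of $V$ against the jumps of player $i$. By Lemma~\ref{best}(i) we may then replace $V$ by $R^{i,\alpha^N}$ in all terms, at the price of an error bounded by
\[
C_\kappa\,E^{\alpha^N}\Big[(1+|Z^i|)\int_0^Tr_t\,dt\Big]\le C_\kappa\sqrt{\epsilon_N}.
\]
Here we used the Cauchy--Schwarz inequality and $0\le r\le C$. Averaging over $i$, we obtain
\[
\int F(Q,z)\,Q(dz)\,\Pi^N(dQ)\ge-C_\kappa\big(\sqrt{\epsilon_N}+N^{-1/2}\big).
\]

By Lemma~\ref{cont} and the continuity of $w$, the function $F$ is continuous at every $(Q,z)$ such that $Q$ is consistent and $z$ has distinct jump times different from $0,s,s'$. These points have full $P$-measure. Also $|F|\le C_\kappa(1+|z|)$, which is uniformly integrable. Hence $E[F]\ge0$.

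By \eqref{defU} and consistency, this says that
\[
E\Big[\Xi(Q^s,z^s)\int_s^{s'}\!\!\int_A\phi(a)\,G_\kappa(t,a)\,\rho_t(da)dt\Big]\ge0,
\]
where
\[
G_\kappa:=\sum_y(h_y(a)-1)\lambda_y(a)U(t,a,y)+g(a)-\sum_y\big(\lambda_y(b)-\lambda_y(a)\big)Y_{t-}.
\]
Let $\kappa\to0$. Where $\lambda_y(a)>0$, we have $h_y(a)\lambda_y(a)\to\lambda_y(b)$ and $\kappa h_y(a)\to0$. Where $\lambda_y(a)=0$, we have $\kappa h_y(a)=\lambda_y(b)$. So $G_\kappa$ converges boundedly to the left-hand side of \eqref{IC}, which is a predictable function.

By approximation, the resulting inequality holds when $\Xi$ and $\phi$ are indicators of Borel sets. The corresponding rectangles form a semiring that generates, up to null sets, the product of the predictable $\sigma$-algebra with $\mathcal B(A)$. Thus \eqref{IC} holds almost everywhere for each $b$. By continuity in $b$, it holds almost everywhere for all $b$ simultaneously.
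\end{proof}

\section{Approximation of enforceable solutions}

\begin{theorem}\label{converse}
Assume (A) and (V), and let $\Pi$ be an enforceable solution. For every $N$ there are a setup and a $C/\sqrt N$-Nash equilibrium $\alpha^N$ such that $\Pi^N\to\Pi$ and $|J_i(\alpha^N)-E[R_0]|\le C/\sqrt N$ for all $i$.
\end{theorem}

\begin{corollary}\label{char}
Under (A) and (V), the limit points of $\epsilon_N$-Nash equilibria with $\epsilon_N\to0$ are exactly the enforceable solutions.
\end{corollary}

We first construct the equilibrium in an auxiliary game, where actions may depend on an instantaneous public lottery $\theta\in[0,1]$. A chattering argument then removes the lottery. Throughout, $\Pi$, $N$ and an integer $n$ are fixed. The constants do not depend on $n$.

\subsection{A game with public lotteries}

On a space with probability $P$, let $Q$ have law $\Pi$. Given $Q$, let $\bar Z^1,\dots,\bar Z^N$ be independent with law $Q$. We think of $\bar Z^j$ as the script of player $j$. The objects of Section~2 evaluated at $(Q,\bar Z^j)$ are written $\bar X^j,\rho^j,\eta^j,Y^j,U^j$. The empirical measures of the $\bar X^j_t$ and of the $\bar Z^j$ are written $\bar\mu^N_t$ and $\bar Q^N$.

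Choose a predictable function $a^j(t,\theta)$ whose law under Lebesgue measure $d\theta$ is $\rho^j_t$. For example, embed $A$ in $[0,1]$ by a Borel isomorphism and take quantiles. For each point $(t_k,a_k,y_k)$ of $\eta^j$, use an independent uniform variable to draw $\theta_k$ from the conditional law of $\theta$ given $a^j(t_k,\theta)=a_k$. Put
\[
\bar\eta^j:=\sum_k\delta_{(t_k,\theta_k,y_k)},\qquad\lambda^j(t,\theta,y):=\lambda(t,\bar X^j_{t-},y,a^j(t,\theta),\mu_t).
\]
Add independent Poisson measures $\mathcal P^1,\dots,\mathcal P^N$ of unit intensity on $[0,T]\times[0,1]\times\Sigma$, and an independent Poisson measure $\N^0$ of intensity $n$ on $[0,\infty)\times[0,1]$. Let $\G$ be the filtration generated by $Q^t$, the stopped scripts, and all these point processes up to time $t$. Mean jumps are defined in Appendix~A.

\begin{lemma}\label{scripts}
\begin{enumerate}
\item[(a)] In $\G$, and in $\G$ enlarged at time zero by $Q$, the point process $\bar\eta^j$ has intensity $\lambda^j$, and $\mathcal P^j$, $\N^0$ are Poisson measures. No two of them have simultaneous points. The statements about $\bar\eta^i$ and the $\mathcal P^j$ remain true if $\G$ is enlarged at time zero by $Q$ and all $\bar Z^j$, $j\ne i$.
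\item[(b)] The process $\M^i_t:=Y^i_t+\int_0^t\int_Ac(s,\bar X^i_s,a,\mu_s)\rho^i_s(da)ds$ is a $\G$-martingale. Its mean jump at $\bar\eta^i$ is $U^i(t,a^i(t,\theta),y)-Y^i_{t-}$, and it does not jump at the points of the other point processes.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because, given $Q$, the scripts are independent with a consistent law, and the auxiliary variables are independent of them.

The conditional law, given $(Q,\bar Z^i)$, of everything observed up to time $t$ depends only on $(Q^t,(\bar Z^i)^t)$. Hence martingales in the filtration generated by this pair are $\G$-martingales. This applies to $\M^i$. It also applies to $\int_{(0,t]}\phi(a,y)(\Delta\M^i-U^i+Y^i_-)\,d\eta^i$ for bounded $\phi$, which is a martingale by \eqref{defU}. Averaging over the uniform variable that determines $\theta_k$ gives the mean jump at $\bar\eta^i$. Finally, $\M^i$ is a function of $(Q,\bar Z^i)$, and given this pair the other point processes almost surely avoid any countable set of times.
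\end{proof}

Put
\[
\pi^j:=\1_{\{\lambda^j=0\}}\mathcal P^j,\qquad\N^j:=\bar\eta^j+\pi^j .
\]
The intensity $\lambda^j+\1_{\{\lambda^j=0\}}$ of $\N^j$ is strictly positive. By Lemma~\ref{girsanov} there is a measure $P^0$, equal to $P$ on $\mathcal G_0$, under which $\N^1,\dots,\N^N$ have unit intensity and $\N^0$ keeps its intensity. They are then independent $\G$-Poisson measures. Define the clocks $\N^{j,y}_t:=\N^j([0,t]\times[0,1]\times\{y\})$, take $\xi^j:=\bar X^j_0$, and let $X^j$ and $\mu^N$ be the resulting states and empirical measure.

A \emph{lottery strategy} is an $A$-valued $\G$-predictable function $\beta(t,\theta)$. A vector of lottery strategies defines the measure under which $\N^j$ has intensity $\lambda(t,X^j_{t-},y,\beta^j(t,\theta),\mu^N_{t-})$. Costs are as before, with the running cost integrated over $\theta$. The drift properties of \eqref{wmart} remain valid.

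Let $\sigma$ be the time of the first point of $\pi^1+\dots+\pi^N$, with $\sigma=\infty$ if there is none. Let $\iota$ be the index of that point. Before $\sigma$ we have $X^j=\bar X^j$ for all $j$. Define the vector $\alpha$ by
\[
\alpha^j(t,\theta):=a^j(t,\theta)\qquad\text{for }t\le\sigma .
\]
After $\sigma$, the players $j\neq\iota$ punish $\iota$, and $\iota$ plays $a_*$.

Fix $i$ and a lottery strategy $\beta$, and write $P^\beta$ for the measure defined by $[\alpha^{-i};\beta]$. By (V), whether a rate vanishes does not depend on $p$. Hence $\iota=i$ on $\{\sigma<\infty\}$, $P^\beta$-almost surely, and $\sigma=\infty$ under $P^\alpha$.

\subsection{Estimates for the lottery game}

\begin{lemma}\label{lln}
For all $i,\beta,t$ we have $E^\beta\big[|\bar\mu^N_t-\mu_t|^2\1_{\{t<\sigma\}}\big]\le C/N$. Moreover, the law of $\bar Q^N$ under $P^\alpha$ does not depend on $n$ and converges to $\Pi$ as $N\to\infty$.
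\end{lemma}

\begin{proof}
We obtain two measures $\widetilde P$ and $\widehat P$ from $P$ by changing intensities. Under both, $\N^i$ has the intensity that it has under $P^\beta$. For $j\ne i$, the intensity of $\N^j$ is $\lambda^j$ under $\widetilde P$, and under $\widehat P$ it is
\[
\widehat\lambda^j:=\lambda(t,\bar X^j_{t-},y,a^j(t,\theta),\bar\mu^N_{t-}).
\]
Then $\widehat P=P^\beta$ on $\mathcal G_{\sigma\wedge T}$.

The passage from $P$ to $\widetilde P$ changes only the intensities of $\bar\eta^i$ and of the $\pi^j$. By Lemmas~\ref{scripts}(a) and~\ref{girsanov}, its density is a martingale in the filtration enlarged by $(Q,(\bar Z^j)_{j\ne i})$. So this family has the same law under $\widetilde P$ as under $P$. Hoeffding's inequality, applied conditionally on $Q$, gives a constant $\delta>0$ depending only on $d$ such that
\[
\widetilde E\exp\big(\delta N|\bar\mu^N_t-\mu_t|^2\big)\le C.
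\]

Let $\mathcal E(t)$ be the relative entropy of $\widehat P$ with respect to $\widetilde P$ on $\mathcal G_t$. By (V) and the inequality $x\log x-x+1\le(x-1)^2$,
\begin{equation}\label{entropy}
\begin{split}
\mathcal E(t)&=\widehat E\int_0^t\!\!\int_0^1\sum_{j\ne i}\sum_y\Big(\widehat\lambda^j\log\frac{\widehat\lambda^j}{\lambda^j}-\widehat\lambda^j+\lambda^j\Big)d\theta\,ds\\
&\le CN\int_0^t\widehat E|\bar\mu^N_s-\mu_s|^2ds .
\end{split}
\end{equation}
The entropy inequality gives $\delta N\widehat E|\bar\mu^N_t-\mu_t|^2\le\mathcal E(t)+C$. By Gronwall's lemma, $\widehat E|\bar\mu^N_t-\mu_t|^2\le C/N$. This proves the first assertion.

Now let $P^*$ be the measure under which every $\N^j$ has intensity $\lambda^j$. It changes only the intensities of the $\pi^j$. So $(Q,\bar Z^1,\dots,\bar Z^N)$ has the same law under $P^*$ as under $P$, and the distance between $\bar Q^N$ and $Q$ tends to zero in $P^*$-probability. The computation \eqref{entropy}, summed over all $j$, and the first assertion with $\beta=\alpha^i$ bound the relative entropy of $P^\alpha$ with respect to $P^*$ by $C$. Hence
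\[
P^\alpha(B)\log\big(1/P^*(B)\big)\le C+\log2
\]
for every event $B$, and the distance also tends to zero in $P^\alpha$-probability. By Lemma~\ref{scripts}(a), the density of $P^\alpha$ with respect to $P$ is a martingale in the filtration enlarged by $Q$, so $Q$ has law $\Pi$ under $P^\alpha$. This density does not involve $\N^0$, which gives the independence of $n$.
\end{proof}

\begin{lemma}\label{costs}
In the lottery game, for all $i$ and $\beta$,
\[
J_i([\alpha^{-i};\beta])\ge E[R_0]-\frac{C}{\sqrt N},\qquad|J_i(\alpha)-E[R_0]|\le\frac C{\sqrt N}.
\]
\end{lemma}

\begin{proof}
The abbreviations \eqref{abbr} now refer to $\bar X^i$ and $\mu$. We write $\lambda^N_y(b)$ for $\lambda_y(b)$ with $\mu$ replaced by $\bar\mu^N$. Define
\[
W_t:=Y^i_{t\wedge\sigma}+\1_{\{\sigma\le t\}}\big(w(\sigma,X^i_\sigma,\mu_\sigma)-Y^i_{\sigma-}\big)+\int_0^{t\wedge\sigma}\!\!\int_0^1c(\beta(s,\theta))\,d\theta\,ds .
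\]
Write $a=a^i(t,\theta)$ and $b=\beta(t,\theta)$. By Lemmas~\ref{scripts}(b) and~\ref{girsanov}, the $P^\beta$-drift of $\M^i$ up to time $\sigma$ is
\[
\int_0^1\sum_y\1_{\{\lambda_y(a)>0\}}\big(\lambda^N_y(b)-\lambda_y(a)\big)\big(U^i(t,a,y)-Y^i_{t-}\big)d\theta .
\]
The second term of $W$ has drift $\int_0^1\sum_y\1_{\{\lambda_y(a)=0\}}\lambda^N_y(b)(w_y-Y^i_{t-})d\theta$ up to $\sigma$. Therefore $W$ has drift
\[
\1_{\{t\le\sigma\}}\int_0^1\Big[c(b)-c(a)+\sum_y\big(\lambda^N_y(b)-\lambda_y(a)\big)\big(\widehat U^i(t,a,y)-Y^i_{t-}\big)\Big]d\theta .
\]
Replacing $\lambda^N_y$ by $\lambda_y$ changes this by at most $C|\bar\mu^N_{t-}-\mu_t|$. After the replacement the bracket is nonnegative by \eqref{IC}, since $P^\beta\ll P$, and it vanishes if $b=a$. Also $E^\beta[W_0]=E[R_0]$. By Lemma~\ref{lln},
\begin{equation}\label{WT}
E^\beta[W_T]\ge E[R_0]-C/\sqrt N,
\end{equation}
and $|E^\alpha[W_T]-E[R_0]|\le C/\sqrt N$ when $\beta=\alpha^i$.

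Since $Y^i$ does not jump at $\sigma$,
\[
W_T=\int_0^{\sigma\wedge T}\!\!\int_0^1c(\beta)\,d\theta\,dt+\psi(\bar X^i_T,\mu_T)\1_{\{\sigma>T\}}+w(\sigma,X^i_\sigma,\mu_\sigma)\1_{\{\sigma\le T\}} .
\]
Player $i$ is punished after $\sigma$. By \eqref{wmart}, her cost is at least the $P^\beta$-expectation of this expression with $\mu$ replaced by $\bar\mu^N$ in the first two terms, and with $w^N(\sigma,X^i_\sigma,\mu^{N,i}_\sigma)$ in the third. Equality holds if $\beta=\alpha^i$. By (A) and Lemma~\ref{wlemma}, these replacements cost at most
\[
\frac C{\sqrt N}+CE^\beta\Big[\int_0^{\sigma\wedge T}|\bar\mu^N_t-\mu_t|dt+|\bar\mu^N_T-\mu_T|\1_{\{\sigma>T\}}+|\bar\mu^N_{\sigma-}-\mu_\sigma|\1_{\{\sigma\le T\}}\Big].
\]
The time $\sigma$ has $P^\beta$-intensity at most $dM$. So the expectation of the last term is at most $dM$ times that of the integral. Lemma~\ref{lln} and \eqref{WT} finish the proof.
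\end{proof}

\subsection{Removal of the lottery}

Let $\Theta_t$ be the $\theta$-mark of the first point strictly after $t$ among $\N^0,\N^1,\dots,\N^N$. Let $\mathbb H$ be the filtration generated by $\mathcal G_t$ and $\Theta_t$. In words, each lottery is announced one point in advance. When a clock rings at time $t$, its mark is $\Theta_{t-}$.

\begin{lemma}[Chattering]\label{chat}
The space $(\Omega,\mathbb H,P^0)$, with the variables $\xi^j$ and the clocks $\N^{j,y}$, is a setup. Its strategies are, up to null sets, the processes $\beta(t,\Theta_{t-})$ with $\beta$ a lottery strategy. For every vector of lottery strategies, the measures that it defines in this setup and in the lottery game differ by at most $C_N/\sqrt n$ in total variation. The corresponding costs differ by at most $C_N/\sqrt n$.
\end{lemma}

\begin{proof}
Under $P^0$, the points after time $s$ are independent of $\mathcal G_s$. Their $\theta$-marks are uniform and independent of their times and labels. Hence $\Theta_s$ is uniform and independent of $\mathcal G_s$, and the increments of the clocks after $s$ are independent of $(\mathcal G_s,\Theta_s)$. So we have a setup.

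The $\mathbb H$-predictable processes are generated by those of the form $\Xi\phi(\Theta_s)\1_{(s,s']}(t)$, with $\Xi$ measurable for $\mathcal G_s$. If $\tau$ is the time of the first point after $s$, then for $t>s$
\[
\phi(\Theta_s)=\phi(\Theta_{t-})\1_{\{t\le\tau\}}+\phi(\Theta_s)\1_{\{t>\tau\}},
\]
and the last term is $\G$-predictable. A monotone class argument gives the description of the strategies.

Let $g(t,\theta)$ be bounded and $\G$-predictable, with $\int_0^1g(t,\theta)d\theta=0$, and let $s<s'$. On the event that there is a point in $(s,s']$, the variable $g(s,\Theta_s)$ is $\mathcal G_{s'}$-measurable. The variable $g(s',\Theta_{s'})$ is centered given $\mathcal G_{s'}$. The complementary event has probability at most $e^{-n(s'-s)}$. Integrating the resulting covariance bound,
\begin{equation}\label{avg}
E^0\Big[\Big(\int_0^Tg(t,\Theta_t)\,dt\Big)^2\Big]\le\frac{2T\|g\|_\infty^2}{n}.
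\end{equation}
The two densities with respect to $P^0$ have the same factors at the rings of the clocks, and both are bounded in $L^2(P^0)$ by $C_N$. Their exponents differ by an integral as in \eqref{avg}, with $\|g\|_\infty\le C_N$. The same holds for the two realized costs. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
In the setup of Lemma~\ref{chat}, let $\alpha^{N,j}_t:=\alpha^j(t,\Theta_{t-})$. By Lemmas~\ref{costs} and~\ref{chat}, this is a $(C/\sqrt N+C_N/\sqrt n)$-Nash equilibrium, and its costs are within the same distance of $E[R_0]$.

On $\{\sigma=\infty\}$, the path $Z^j$ of player $j$ differs from $\bar Z^j$ only in that $\rho^j$ is replaced by $\delta_{a^j(t,\Theta_{t-})}(da)dt$. Apply \eqref{avg} to the centered version of $\phi(t,a^j(t,\theta))$, for $\phi$ in a countable dense subset of $C([0,T]\times A)$. It shows that the distance between these two controls tends to zero in probability as $n\to\infty$, under $P^0$ and hence under $P^\alpha$.

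We can therefore choose $n=n(N)$ so large that $C_N/\sqrt n\le1/\sqrt N$, and that $\Pi^N$ is within Prokhorov distance $1/N$ of the law of $\bar Q^N$ under $P^\alpha$. Lemma~\ref{lln} then gives $\Pi^N\to\Pi$.
\end{proof}

\section{Comparison with the mean field game}

\subsection{When the mean field game is the limit}

For admissible $\Pi$, let $u_t(x)$ be the bounded c\`adl\`ag solution of
\begin{equation}\label{hjb}
\begin{split}
u_t(x)=E\Big[\psi(x,\mu_T)&+\int_t^T\min_b\Big\{c(s,x,b,\mu_s)\\
&+\sum_y\lambda(s,x,y,b,\mu_s)\big(u_s(y)-u_s(x)\big)\Big\}ds\,\Big|\,\mathcal F^Q_t\Big].
\end{split}
\end{equation}
It exists and is unique by Picard iteration.

\begin{lemma}\label{weaklemma}
An admissible $\Pi$ is a weak solution if and only if, $P\otimes\rho_t(da)dt$-almost everywhere, $a$ attains the minimum in \eqref{hjb} at time $t$ and state $X_t$. In that case $Y_t=u_t(X_t)$ and $U(t,a,y)=u_{t-}(y)$.
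\end{lemma}

\begin{proof}
As in Lemma~\ref{scripts}, the $\F^Q$-martingales are $\F$-martingales and do not jump together with $X$. By It\^o's formula, the drift of $u_t(X_t)+\int_0^t\int_Ac\,\rho_s(da)ds$ is the $\rho_t$-average of the excess of the bracket in \eqref{hjb} over its minimum. The same computation, for the chain controlled by a feedback $\beta$, shows that $\min_\beta E[J(\beta,\mu)]=E[u_0(X_0)]$. So $\Pi$ is a weak solution exactly when the excess vanishes. The process above is then a martingale, which identifies $Y$ and $U$.
\end{proof}

\begin{theorem}\label{dichotomy}
\begin{enumerate}
\item[(a)] Under (A) and (P), the enforceable solutions are exactly the weak solutions of the mean field game.
\item[(b)] Suppose that $\lambda=\lambda(x,y,a)$ is continuous, that (P) fails, and that $m_0$ has full support. Then there are costs satisfying (A), and Lasry--Lions monotone in the non-strict sense, for which some sequence of $C/\sqrt N$-Nash equilibria converges to a limit that is not a weak solution.
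\end{enumerate}
\end{theorem}

\begin{proof}
(a) Under (P), the terms with $\lambda_y(a)=0$ in \eqref{IC} vanish. So weak solutions are enforceable, by Lemma~\ref{weaklemma}.

Conversely, let $\Pi$ be enforceable and let $\beta$ be an $\F^Q$-predictable feedback. Write $b_t:=\beta(t,X_{t-})$. By (P) and Lemma~\ref{girsanov}, there is $P'\ll P$ under which $\eta$ has compensator $\lambda_y(b_t)\rho_t(da)dt$. The same lemma, in the filtration enlarged by $Q$, shows that $Q$ keeps its law and that, given $Q$, the process $X$ is the chain controlled by $\beta$. The $P$-martingale $Y_t+\int_0^t\int_Ac(a)\rho_s(da)ds$ has mean jump $U-Y_-$ at $\eta$. Hence the $P'$-drift of $Y_t+\int_0^tc(b_s)ds$ is the $\rho_t$-average of the left-hand side of \eqref{IC} at $b=b_t$, which is nonnegative. This gives $E[J(\beta,\mu)]\ge E[R_0]$.

(b) Choose $x,y,a^\circ,b^\circ$ with $\lambda(x,y,a^\circ)=0<\lambda(x,y,b^\circ)$. Let $Q$ be the law of the path generated by the constant action $a^\circ$, and put $m:=m^Q$. Then $m_t(x)>0$ for all $t$. Let $(m^t_s)_{s\ge t}$ be the flow that starts from $m_t$ and is generated by playing $b^\circ$ in state $x$ and $a^\circ$ elsewhere. At $s=t$, the derivative of $m^t_s(y)-m_s(y)$ is $m_t(x)\lambda(x,y,b^\circ)>0$. Hence
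\[
I:=\min_{t\le T/2}\int_t^T|m^t_s-m_s|\,ds>0 .
\]
Take a continuous function $\delta\ge0$, not identically zero and supported in $[0,T/2]$, with $(1+MT)\|\delta\|_\infty\le I$. Put $\psi:=0$ and
\[
c(t,x',a,p):=|p-m_t|-\delta(t)\1_{\{x'=x\}}\lambda(x,y,a).
\]
The coupling term does not depend on $x'$, so it is monotone.

By \eqref{wmart}, $w^N$ is at least the cost of a player who uses the minimizer in \eqref{wN} while the others follow the feedback defining $m^t$. The law of large numbers gives $w(t,y',m_t)\ge I-MT\|\delta\|_\infty\ge\delta(t)$ for $t\le T/2$ and all $y'$. For $t>T/2$ we have $w\ge0=\delta(t)$.

Under $\Pi=\delta_Q$ we have $R=Y=U=0$. At state $x'$, the left-hand side of \eqref{IC} is therefore
\[
-\delta(t)\1_{\{x'=x\}}\lambda(x,y,b)+\sum_{y':\,\lambda(x',y',a^\circ)=0}\lambda(x',y',b)\,w(t,y',m_t)\ge0 .
\]
So $\delta_Q$ is enforceable, and it is a limit by Theorem~\ref{converse}. It is not a weak solution, because the constant action $b^\circ$ has negative cost in the environment $m$.
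\end{proof}

\subsection{An example with a unique exact equilibrium}

We take $\Sigma=\{0,1\}$ and identify a measure with the mass $p$ of state $1$. Let $A=[0,1]$. A player jumps from $0$ to $1$ at rate $a$, and state $1$ is absorbing. Let $T=300$, $\psi=0$, and
\begin{equation}\label{excost}
c(t,x,a,p)=\frac{a^2}2+\1_{\{x=0\}}\big(\gamma\phi(p)+B(t)\big)+G(t)\chi(p).
\end{equation}
Here $\gamma:=128e^5$ and $B_0:=3(1+\gamma T)$, and the four functions are smooth and satisfy:
\begin{itemize}
\item $\phi\le\frac12$ is nondecreasing, equals $p-\frac12$ on $[0,\frac58]$, and is constant on $[\frac34,1]$;
\item $\chi$ is nondecreasing, equals $0$ on $[0,\frac12]$, and equals $1$ on $[\frac34,1]$;
\item $0\le B\le B_0$, with $B=B_0$ on $[0,\frac52]$ and $B=0$ on $[3,T]$;
\item $G\ge0$ is supported in $[4,5]$, and $\int G=6B_0$.
\end{itemize}
The term $B$ is an early temptation to move. The term $\gamma\phi$ rewards agreeing with the majority. The term $G\chi$ is a damage that everybody suffers if many players have moved.

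\begin{theorem}\label{example}
Consider the game \eqref{excost} with any $m_0\in[0,\frac12)$.
\begin{enumerate}
\item[(a)] The mean field game has exactly one weak solution. Its flow is deterministic and equals $1-(1-m_0)e^{-t}$ on $[0,2]$. In particular, it exceeds $\frac34$ on $[2,T]$.
\item[(b)] In every setup, the $N$-player game has exactly one subgame perfect equilibrium, up to $dt\otimes P^0$-null sets. It is symmetric and in feedback form.
\item[(c)] Under this equilibrium, uniformly on $[0,T]$ and in probability,
\[
\mu^N_t\longrightarrow\min\Big\{1-(1-m_0)e^{-t},\ \frac12\Big\}.
\]
\end{enumerate}
\end{theorem}

Put $a^*(D):=\min\{D^+,1\}$ and $H(D):=\max_{a\in[0,1]}(aD-a^2/2)$. When $k$ players are in state $1$, let $u_k$ and $v_k$ be the values of a player in state $0$ and in state $1$. The Nash system is
\begin{equation}\label{nash}
\begin{aligned}
-\dot u_k&=-H(u_k-v_{k+1})+(N-k-1)a_k(u_{k+1}-u_k)+\gamma\phi(\tfrac kN)+B+G\chi(\tfrac kN),\\
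-\dot v_k&=(N-k)a_k(v_{k+1}-v_k)+G\chi(\tfrac kN),\qquad a_k:=a^*(u_k-v_{k+1}),
\end{aligned}
\end{equation}
with zero terminal values. It is locally Lipschitz. Its solution consists of the optimal expected costs against opponents using the rates $a_k$, so it is bounded and exists on $[0,T]$. Level $k$ involves only levels $k$ and $k+1$. Put $K:=\lfloor N/2\rfloor$.

\begin{lemma}\label{cliff}
Let $N\ge8$. On $[5,T]$ we have $v=0$, and $a_k=0$ for $k\le K$. Moreover, $u_k(5)\ge\gamma/64$ for $K<k<N$.
\end{lemma}

\begin{proof}
On $[5,T]$ we have $B=G=0$, so $v=0$. For $k\le K$, the function $u_k=(T-t)\gamma\phi(k/N)\le0$ solves its equation, with $a_k=0$.

For $k>K$, use the time variable $s=T-t\in[0,295]$ and put $q_k:=(N-k)u_k$, $q_N:=0$. Since $H(u_k)=a_ku_k-a_k^2/2$,
\begin{equation}\label{qeq}
\frac{du_k}{ds}=a_k(q_{k+1}-q_k)+\frac{a_k^2}2+\gamma\phi(\tfrac kN).
\end{equation}
A player leaves state $0$ at rate at most one, and $\phi$ is nondecreasing. Hence $u_k(s)\ge(1-e^{-s})\gamma\phi(k/N)$. Moving at rate one shows that $u_k\le\gamma$. The system \eqref{qeq} is autonomous, its right-hand side is nondecreasing in $u_{k+1}$, and $u(s)\ge0=u(0)$. By the comparison principle, each $u_k$ is nondecreasing in $s$.

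Let $l:=\lceil5N/8\rceil$, so that $N-l\ge N/4$. For $k>K$ we have $\phi(k/N)\ge\frac14(\frac kN-\frac12)\ge\frac{k-K}{8N}$. So for $s\ge1$,
\[
u_k\ge\frac{k-K}{16N}\quad(k>K),\qquad u_k\ge\frac\gamma{16}\quad(k\ge l),\qquad q_l\ge\frac{\gamma N}{64}.
\]
It remains to treat $K<k<l$. The function $\Phi(r):=\int_1^rdr'/a^*(r')$ satisfies $\log r\le\Phi(r)\le r$. By \eqref{qeq}, $\frac d{ds}\Phi(u_j)\ge q_{j+1}-q_j$. Summing over $k\le j<l$ and integrating,
\[
\int_1^{295}(q_l-q_k)\,ds\le\sum_{j=k}^{l-1}\Big(\gamma+\log\frac{16N}{j-K}\Big)\le N(\gamma+\log16+1)\le2\gamma N .
\]
By monotonicity in $s$, at $s=295$ we have $q_k\ge\gamma N(\frac1{64}-\frac2{294})\ge\frac{\gamma N}{128}$. Since $N-k\le N/2$, this gives $u_k\ge\gamma/64$.
\end{proof}

\begin{lemma}\label{barrier}
For $N$ large, $a_K=0$ on $[0,T]$, and $a_k=1$ on $[0,2]$ for all $k<K$.
\end{lemma}

\begin{proof}
We construct the solution of \eqref{nash} on $[0,5]$ from the top level downwards, and use uniqueness.

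\emph{Levels $k>K$.} Solve the linear system obtained by putting $a_k=1$ and $H(D)=D-\frac12$, with the true values at time $5$. Then
\[
v_k(t)=E\int_t^5G(s)\chi(\mathsf k_s/N)\,ds,
\]
where $\mathsf k$ is the birth chain with rate $N-j$ at level $j$, started from $k$ at time $t$. Coupling two such chains gives $0\le v_{k+1}-v_k\le6B_0\|\chi'\|_\infty/N\le1$ for $N$ large. The difference $\tilde u_k:=u_k-v_k$ solves
\[
-\dot{\tilde u}_k=\tfrac12-\tilde u_k+(N-k-1)(\tilde u_{k+1}-\tilde u_k)+\gamma\phi(\tfrac kN)+B .
\]
The source terms are nonnegative, so $\tilde u_k\ge e^{-5}\gamma/64=2$ by Lemma~\ref{cliff}. Hence $u_k-v_{k+1}\ge1$, and these functions solve \eqref{nash}.

\emph{Level $K$.} Putting $a_K=0$ and $H=0$ gives $v_K=0$ and
\[
u_K(t)=(T-t)\gamma\phi(K/N)+\int_t^TB(s)\,ds\le3B_0\1_{\{t<3\}} .
\]
We have $v_{K+1}\ge0$. If $t\le3$, the birth chain started from $K+1$ runs for at least one unit of time before time $4$. As $1-\frac1{2e}>\frac34$, the law of large numbers gives $E\chi(\mathsf k_s/N)\ge\frac12$ for all $s\ge4$ when $N$ is large. So $v_{K+1}(t)\ge3B_0$. Thus $u_K\le v_{K+1}$ on $[0,5]$, and these functions solve \eqref{nash}.

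\emph{Levels $k<K$.} Since $v_K=0$ and $\chi=0$ on $[0,\frac12]$, we have $v_k=0$ for $k\le K$. Let $t\le2$. A player in state $0$ pays $B_0$ per unit of time on $[t,t+\frac12]$ until she jumps, and she jumps at rate at most one. Her other running costs are at least $-\gamma/2$. Hence
\begin{equation}\label{tempt}
u_k(t)\ge B_0(1-e^{-1/2})-\gamma T/2\ge1,
\end{equation}
and $a_k(t)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
(a) Let $\Pi$ be a weak solution, and let $D_t:=u_t(0)-u_t(1)$, with $u$ as in \eqref{hjb}. The damage term cancels, and
\[
D_t=E\Big[\int_t^T\big(\gamma\phi(\mu_s)+B(s)-H(D_s)\big)ds\,\Big|\,\mathcal F^Q_t\Big].
\]
By Lemma~\ref{weaklemma}, the action is $a_t:=a^*(D_t)$ in state $0$, and zero in state $1$. Since $H(D_s)=a_sD_s-a_s^2/2$,
\[
D_t=E\Big[\int_t^Te^{-\int_t^sa_r\,dr}\Big(\frac{a_s^2}2+\gamma\phi(\mu_s)+B(s)\Big)ds\,\Big|\,\mathcal F^Q_t\Big].
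\]
As in \eqref{tempt}, this gives $D_t\ge1$ on $[0,2]$. Therefore $\mu_t=1-(1-m_0)e^{-t}$ on $[0,2]$, and $\mu_t>\frac34$ afterwards. So $\phi(\mu_t)$ is a known deterministic function. This determines $D$, and then $Q$. Conversely, the law $Q$ so obtained gives a weak solution, by Lemma~\ref{weaklemma}.

(b) The solution of \eqref{nash} gives a solution of \eqref{bsde} for each player, with $r=0$. By \eqref{Vmin}, the feedback $a_k$ is subgame perfect.

Let $\alpha$ be any subgame perfect equilibrium, and let $V^i,\Gamma^{(i)},r^i$ be the processes of Lemma~\ref{best} for player $i$. By \eqref{Vmin}, $E^{s,\alpha}\int_s^Tr^i_t\,dt=0$ for every $s$. The density $\zeta^{s,\alpha}$ is positive until the first ring after $s$. Letting $s$ range over the rationals, we find that $r^i=0$ holds $dt\otimes P^0$-almost everywhere. Thus
\[
\alpha^i_t=a^*\big(-(\Gamma^{(i)}_t)^{i,1}\big)\1_{\{X^i_{t-}=0\}}\qquad\text{almost everywhere.}
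\]
After this substitution, the $N$ equations \eqref{bsde} form a closed system whose driver is Lipschitz on bounded sets. The $\Gamma^{(i)}$ are bounded, and the contraction argument of Lemma~\ref{best} shows that there is at most one bounded solution. So $\alpha$ is the feedback $a_k$.

(c) With probability tending to one, at most $K$ players start in state $1$. By Lemma~\ref{barrier}, their number then evolves on $[0,2]$ as the birth chain stopped at $K$, and it never leaves $K$. The unstopped chain, divided by $N$, converges uniformly in probability to $1-(1-m_0)e^{-t}$. This limit passes $\frac12$ before time $2$, and the claim follows.
\end{proof}

\begin{remark}
By Theorem~\ref{limit}, the limit in (c) is the flow of an enforceable solution. Suppose that $A$ is replaced by $[\epsilon,1]$ with $\epsilon\in(0,1)$. Then (P) holds, and the proof of (a) still applies. By Theorems~\ref{limit} and~\ref{dichotomy}, the equilibria then converge to the solution of the mean field game, which crosses $\frac12$ however small $\epsilon$ is.
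\end{remark}

\section{Conclusions}

The results are the following; assumptions (A), (V) and (P) are stated in Section~2.1.
\begin{enumerate}
\item Under (A), all limit points of closed-loop approximate Nash equilibria, with or without public signals, are enforceable solutions (Theorem~\ref{limit}).
\item Under (A) and (V), every enforceable solution is the limit of $C/\sqrt N$-Nash equilibria with public signals (Theorem~\ref{converse}). The set of limits is thus completely determined (Corollary~\ref{char}).
\item Under (P), enforceable and weak solutions coincide. For rates depending only on states and actions, (P) is also necessary for this to hold for all costs (Theorem~\ref{dichotomy}).
\item In a smooth two-state game with quadratic control cost, the unique subgame perfect equilibrium converges to a deterministic flow that is not the flow of any weak solution of the mean field game (Theorem~\ref{example}).
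\end{enumerate}
The equilibria of Theorem~\ref{converse} are in general neither Markovian nor subgame perfect. We do not determine which enforceable solutions can be reached within those smaller classes, and we do not prove the converse without (V).

\appendix

\section{Change of intensity}

Let $\N$ be a marked point process on $[0,T]\times E$, with at most one point at each time. Suppose that its compensator is $\ell(t,e)\nu_t(de)dt$, where $\nu$ is a predictable kernel of bounded mass and $\ell$ is bounded and predictable. A bounded martingale $\M$ has \emph{mean jump} $\Gamma$ at $\N$ if $\Gamma$ is a bounded predictable function and $E\int g\,(\Delta\M-\Gamma)\,d\N=0$ for all bounded predictable $g$. The following form of Girsanov's theorem needs no lower bound on $\ell$.

\begin{lemma}\label{girsanov}
Let $\ell'\ge0$ be bounded and predictable, with $\ell'=0$ wherever $\ell=0$. Then
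\[
L_t:=\exp\Big(\int_0^t\!\!\int_E(\ell-\ell')\,d\nu_s\,ds\Big)\prod_{(s,e)\in\N,\ s\le t}\frac{\ell'(s,e)}{\ell(s,e)}
\]
is a martingale. Under $P':=L_TP$, the compensator of $\N$ is $\ell'\nu_t(de)dt$. If $\M$ is a bounded $P$-martingale with mean jump $\Gamma$, then its $P'$-drift is $\int_E\Gamma(\ell'-\ell)\,d\nu_t$.
\end{lemma}

\begin{proof}
Put $b:=\sup\ell'$ and $D_t:=\prod_{(s,e)\in\N,\,s\le t}(1+b/\ell(s,e))$. The process $D_t\exp(-b\int_0^t\nu_s(\ell>0)ds)$ is a nonnegative local martingale, so $E[D_T]<\infty$. The local martingale $L$ is dominated by a constant times $D_T$, and hence it is a martingale. The bracket $[\M,L]=\int L_-(\ell'/\ell-1)\Delta\M\,d\N$ has integrable variation, and its compensator is $\int\!\!\int L_-\Gamma(\ell'-\ell)\,d\nu_t\,dt$. The remaining assertions follow from Girsanov's theorems for random measures and for martingales \citep[Theorems III.3.17 and III.3.11]{JS}.
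\end{proof}

\section{Proof of Lemma~\ref{wlemma}}

We double the variables, in the manner of \citet{CL}. Let $N,N'\ge2$ and $n:=\min\{N,N'\}$. For $K\ge\frac12$ and a constant $L$ to be chosen, put $k(t):=Ke^{L(T-t)}$ and
\[
f(t):=\max_{x\in\Sigma,\ p\in S_N,\ q\in S_{N'}}\big\{w^N(t,x,p)-w^{N'}(t,x,q)-k(t)|p-q|^2\big\}.
\]
This function is Lipschitz. At almost every $t$, its derivative is the time derivative of the bracket at a maximizer $(x,p,q)$. Put $r:=|p-q|$, and note that $|p^x-q^x|\le r+C/n$. We compare the right-hand sides of \eqref{wN} for $w^N$ and $w^{N'}$.

For the two minima, use in both the action that is optimal for $w^{N'}$. Maximality in $x$ gives
\[
w^N(t,y,p)-w^N(t,x,p)\le w^{N'}(t,y,q)-w^{N'}(t,x,q).
\]
Since $w^N$ is bounded, (A) shows that the difference of the minima is at most $C(r+1/n)$.

For the remaining terms, let $v=e_y-e_{x'}$. Maximality in $p$ and in $q$ gives
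\begin{align*}
(N-1)\big[w^N(t,x,p+\tfrac v{N-1})-w^N(t,x,p)\big]&\le2k\,(p-q)\cdot v+Ck/n&&\text{if }p_{x'}>0,\\
(N'-1)\big[w^{N'}(t,x,q+\tfrac v{N'-1})-w^{N'}(t,x,q)\big]&\ge2k\,(p-q)\cdot v-Ck/n&&\text{if }q_{x'}>0 .
\end{align*}
By (A), the difference of these terms is therefore at most $Ck(r^2+1/n)$, with $C$ independent of $K$ and $L$. Taking $L=C+1$, we obtain
\[
-f'(t)\le C(r+1/n)-kr^2+Ck/n\le C(1/K+K/n).
\]
Also $f(T)\le C(1/K+1/n)$. Hence, for all $t,x,p,q$,
\[
w^N(t,x,p)-w^{N'}(t,x,q)\le C\big(K|p-q|^2+1/K+K/n\big).
\]
Choose $1/K=\max\{|p-q|,n^{-1/2}\}$ and exchange the roles of $N$ and $N'$. This yields
\[
|w^N(t,x,p)-w^{N'}(t,x,q)|\le C\big(|p-q|+n^{-1/2}\big).
\]
So $w^{N'}(t,x,q_{N'})$ converges whenever $q_{N'}\to q$, and the limit $w(t,x,q)$ satisfies the stated estimate. The continuity of $w$ follows from that estimate and the continuity in time of each $w^N$. \qed

\end{document}
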